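\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\e}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Stationary measures over an arbitrary base]{Stationary measures on the space of affine lattices over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

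\begin{abstract}
Aggarwal and Ghosh proved that, for certain non-expanding random walks on affine lattices, a stationary measure lying over Haar measure is itself Haar. For a larger class of walks, we describe all stationary measures in terms of invariant ones, with no assumption on their projection. The walks of Aggarwal and Ghosh turn out to be stiff unless their ratios are powers of a single algebraic unit, and exceptions do occur. We deduce equidistribution along the fibres over an arbitrary lattice, and results on inhomogeneous approximation on fractals for every matrix which is not singular on average.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper has three parts. In the first, we classify the stationary measures of a family of random walks on the space of affine lattices. In the second, we deduce that a typical fractal translate of an arbitrary affine lattice equidistributes along the torus fibres under a diagonal flow. The third contains applications to inhomogeneous Diophantine approximation.

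The rigidity theorems of Bourgain, Furman, Lindenstrauss and Mozes \cite{BFLM}, Benoist and Quint \cite{BQ}, Eskin and Lindenstrauss \cite{EL}, Simmons and Weiss \cite{SW}, and Prohaska, Sert and Shi \cite{PSS} rest on expansion. Aggarwal and Ghosh \cite{AG} treated walks on affine lattices which contract a fixed direction. Their exponential drift argument needs the stationary measure to project to Haar measure on the space of lattices. They note that a classification without this hypothesis would have to include that of the invariant measures of a diagonal flow on the base \cite[Rem.~1.4]{AG}. We show that, apart from an arithmetic exception which we also describe, invariant measures are all that can appear.

\subsection*{Random Walks}
Let $m,n\geq1$ and $d=m+n$, and write $\R^d=\R^m\oplus\R^n$. Let $G'$ be the group of real $d\times d$ matrices of determinant $\pm1$, and let $G=G'\ltimes\R^d$. We write $g=[A_g,v_g]\in G$ for the map $y\mapsto A_gy+v_g$, and $v_g=(u_g,w_g)$. Let $\X'$ be the space of unimodular lattices in $\R^d$ and $\X$ the space of their translates, with Haar probability measures $\mu_{\X'}$ and $\mu_\X$. The fibre of the projection $\pi:\X\to\X'$ over $\Lambda$ is $\R^d/\Lambda$. A measure on $\X$ is a \emph{Haar lift} if its conditional measures on the fibres are Haar measures.

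Let $\nu$ be a probability measure on $G$ with compact support $E$, and let $H$ be the closed group generated by the $A_g$, $g\in E$. Throughout the paper we assume:
\begin{itemize}
\item[(H1)] $H\subset\GL_m(\R)\times\GL_n(\R)$, and every conjugacy class of $H$ is bounded.
\item[(H2)] For some norms on $\R^m$ and $\R^n$,
\[
\int\log\|A_g^{-1}|_{\R^m}\|\,d\nu(g)<0,\qquad \int\log\|A_g|_{\R^n}\|\,d\nu(g)<0.
\]
\end{itemize}
Conjugacy classes are bounded if the $A_g$ commute, or if they are block diagonal with conformal blocks.

The elements of $E$ act affinely on $\R^m=\R^d/\R^n$, and this action has a smallest non-empty invariant affine subspace (see Section~\ref{sec:notation}). After conjugating $\nu$ by a translation, we assume that it is a linear subspace, denoted $U$. Thus $U=0$ exactly when $E$ has a common fixed point in $\R^m$. We denote by $\alpha^-$ the law on $\R^n$ of $\sum_{k\geq1}A_{b_1}\cdots A_{b_{k-1}}w_{b_k}$, where the $b_k$ are independent with law $\nu$.

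We call $\nu$ \emph{arithmetic} if the dual space $U^*$ contains a non-zero finitely generated $H$-invariant subgroup. This is impossible if some element of $H$ has no algebraic unit among its eigenvalues on $U$. We call $\nu$ \emph{unbalanced} if, for $0<j<d$, no non-zero vector of $\bigwedge^j\R^d$ has a bounded $H$-orbit.

\begin{thm}\label{thm:main}
Let $\mu$ be a $\nu$-stationary probability measure on $\X$. Then $\pi_*\mu$ is $H$-invariant. If $U\neq0$, then $\mu$ is a Haar lift in each of the following cases:
\begin{enumerate}
\item[(i)] $\pi_*\mu=\mu_{\X'}$;
\item[(ii)] $\nu$ is not arithmetic, and either $U=\R^m$ or $\nu$ is unbalanced;
\item[(iii)] $\nu$ is unbalanced, and $\pi_*\mu$ is $H$-ergodic and does not have discrete spectrum.
\end{enumerate}
Moreover, for every non-arithmetic $\nu$, the $\nu$-stationary probability measures on $\X$ are exactly the convolutions $\alpha^-*\lambda$, where $\lambda$ is an $H\ltimes U$-invariant probability measure on $\X$.
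\end{thm}

To compare this with \cite{AG}, fix positive weights with $\sum r_i=\sum r'_j=1$ and put
\[
a_t=\operatorname{diag}(e^{r_1t},\dots,e^{r_mt},e^{-r_1't},\dots,e^{-r_n't}).
\]
We say that $\nu$ is \emph{adapted} if each $g\in E$ has the form $[a_{t_g}k_g,(u_g,0)]$, where $t_g>0$ and $k_g$ lies in a fixed compact group $K\subset G'$ commuting with the flow. Adapted measures satisfy (H1) and (H2). The walks of \cite{AG} are adapted, with equal weights $r_i=1/m$, $r_j'=1/n$ and with $U\neq0$, and \cite[Thm.~1.1]{AG} is case (i) for these walks. For equal weights, $g^{-1}$ acts on $\R^m$ as a similarity of ratio $\rho_g=e^{-t_g/m}$.

\begin{cor}\label{cor:AG}
Let $\nu$ be adapted with equal weights, and suppose that the $\rho_g$ are not all integer powers of one algebraic unit. Then a probability measure on $\X$ is $\nu$-stationary if and only if it is $H\ltimes U$-invariant. If also $U=\R^m$, or if $U\neq0$ and $\gcd(m,n)=1$, then the stationary probability measures are exactly the Haar lifts of the $H$-invariant probability measures on $\X'$.
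\end{cor}

The next theorem includes the arithmetic walks. Let $\ee(t)=e^{2\pi it}$, and let $\Lambda^*\subset(\R^d)^*$ be the lattice dual to $\Lambda$. If $\lambda$ is a measure on $\X$ with fibre measures $\lambda_\Lambda$, put
\[
\widehat\lambda(\Lambda,\xi)=\int_{\R^d/\Lambda}\ee(\xi(y))\,d\lambda_\Lambda(y),\qquad \xi\in\Lambda^*.
\]
Given a countable $H$-invariant subgroup $\Xi\subset U^*$, let $\cP_\Xi$ be the set of probability measures $\lambda$ such that $\pi_*\lambda$ is $H$-invariant and, for $\pi_*\lambda$-a.e.\ $\Lambda$, we have $\widehat\lambda(\Lambda,\xi)=0$ whenever $\xi|_U\notin\Xi$. Let $\widehat\Xi$ be the compact dual of the discrete group $\Xi$, written additively. The group $\widehat\Xi\times\R^n$ acts on $\cP_\Xi$ by translation in each fibre: $(\chi,w)$ multiplies $\widehat\lambda(\Lambda,\xi)$ by $\chi(\xi|_U)\ee(\xi(w))$.

\begin{thm}\label{thm:general}
There are a countable $H$-invariant subgroup $\Xi\subset U^*$, a Borel map $c:H\to\widehat\Xi$ with $c(hh')=c(h)+hc(h')$, and a probability measure $\vartheta$ on $\widehat\Xi\times\R^n$ with second marginal $\alpha^-$, all depending only on $\nu$, such that $\lambda\mapsto\vartheta*\lambda$ is a bijection from
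\[
\{\lambda\in\cP_\Xi:\ c(h)\cdot h_*\lambda=\lambda\text{ for all }h\in H\}
\]
onto the set of $\nu$-stationary probability measures on $\X$.
\end{thm}

In the plane we can list the finitely supported adapted walks which have exceptional stationary measures.

\begin{thm}\label{thm:plane}
Let $m=n=1$, and let $\nu$ be adapted and finitely supported, with $U\neq0$. Let $p_g\in\R$ be the fixed point of $g\in E$. The following are equivalent.
\begin{enumerate}
\item[(a)] Some stationary probability measure is not $E$-invariant.
\item[(b)] Some stationary probability measure is not a Haar lift.
\item[(c)] There are a real quadratic field $F$ and a real $\ell\neq0$ such that $\rho_g\in\mathcal O_F^\times$ and $\ell(p_g-p_{g'})\in F$ for all $g,g'\in E$.
\end{enumerate}
\end{thm}

\begin{rem}
The Haar lift of any $H$-invariant measure on $\X'$ is stationary. These invariant measures therefore enter any classification as parameters, and we make no attempt to describe them.
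\end{rem}

\subsection*{Genericity along the fibres}
Let $\nu$ be adapted, with $U\ne0$. The maps $g^{-1}$, $g\in E$, form a contracting iterated function system on $\R^m$. Let $\alpha$ be any translate of its Bernoulli measure. For equal weights these are the non-degenerate self-similar measures, called measures of Type~1 in \cite{AG}. Other weights give self-affine measures, such as Bernoulli measures on Bedford--McMullen carpets. The condition $U=\R^m$ says that $\alpha$ is not supported on a hyperplane. For $f\in C_c(\X)$, let $\bar f\in C_c(\X')$ be its average over the fibres.

\begin{thm}\label{thm:generic}
Let $\nu$ and $\alpha$ be as above, and let $x\in\X$. Suppose that $\nu$ satisfies condition \textup{(ii)} of Theorem~\ref{thm:main}, or that the forward $a_t$-orbit of $\pi(x)$ equidistributes for $\mu_{\X'}$. Then for $\alpha$-a.e.\ $v\in\R^m$ and all $f\in C_c(\X)$,
\[
\lim_{T\to\infty}\frac1T\int_0^T\Big(f\big(a_t(x+v)\big)-\bar f\big(a_t\pi(x)\big)\Big)\,dt=0.
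\]
\end{thm}

\begin{rem}
Under the second hypothesis and with equal weights, this is \cite[Thm.~1.12]{AG}. Under the first, which holds for the middle third Cantor measure, nothing is required of $x$.
\end{rem}

\subsection*{Diophantine approximation}
Put $|u|_r=\max|u_i|^{1/r_i}$ and $|w|_{r'}=\max|w_j|^{1/r'_j}$. For a real $m\times n$ matrix $\Theta$, let $\Lambda_\Theta=\{(\Theta q+p,q):p\in\Z^m,\ q\in\Z^n\}$. One calls $\Theta$ \emph{singular on average} if $\frac1T\int_0^T\delta_{a_t\Lambda_\Theta}\,dt\to0$ vaguely. By Dani's correspondence, $\Theta$ is \emph{badly approximable} for the given weights when $\{a_t\Lambda_\Theta:t\geq0\}$ is relatively compact.

\begin{thm}\label{thm:dioph}
Let $\nu$ and $\alpha$ be as above, with $\nu$ satisfying condition \textup{(ii)} of Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(a)] If $\Theta$ is not singular on average, then for $\alpha$-a.e.\ $v$,
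\[
\liminf_{q\in\Z^n,\ q\to\infty}\ |q|_{r'}\min_{p\in\Z^m}|\Theta q+p+v|_r=0.
\]
\item[(b)] If $\Theta$ is badly approximable, then for $\alpha$-a.e.\ $v$ and every $\e>0$, as $Q\to\infty$,
\[
\#\{(p,q)\in\Z^d:1\leq|q|_{r'}\leq Q,\ |q|_{r'}|\Theta q+p+v|_r<\e\}\sim2^d\e\log Q.
\]
\end{enumerate}
\end{thm}

\begin{rem}
Take equal weights. In \cite[Thm.~1.16]{AG}, the badly approximable targets are shown to be $\alpha$-null when $\Lambda_\Theta$ is Birkhoff generic. This leaves out a set of matrices of full Hausdorff dimension, including all badly approximable ones. The set left out in (a) has dimension at most $mn-mn/(m+n)$, by \cite{KKLM}.
\end{rem}

\subsection*{Previous work}
After \cite{AG}, the closest work is that of Dayan, Ganguly and Weiss \cite{DGW}. Under an irrationality condition, they prove uniqueness of the stationary measure on a single torus for affine maps with commuting expanding linear parts. Khalil, Luethi and Weiss \cite{KLW} prove measure rigidity for walks attached to fractal carpets. For Lebesgue measure and for algebraic measures, badly approximable targets are understood under weaker assumptions on $\Theta$ than ours, by Kim and Neckrasov \cite{KN} and by Moshchevitin, Rao and Shapira \cite{MRS}.

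We use Fourier analysis on the fibres in place of exponential drift, and several ingredients are borrowed. Martingales of Fourier coefficients are familiar from stochastic equations on compact groups \cite{Yor,EG}. The group $\widehat\Xi$ plays the role of a measurable Poisson boundary, as studied by Brofferio \cite{Bro}. Our proof that $\Xi$ is countable follows a small frequency until it has grown to a definite size. This device goes back to Pisot's countability theorem (see \cite{Salem}), and a version appears in \cite{DGW}. Pisot exceptions are also known in the Fourier decay of self-similar measures \cite{Bre,Rap}. The passage from walks to flows follows \cite{SW} and \cite{AG}.

\subsection{Structure of the paper}
Sections~\ref{sec:notation}--\ref{sec:proofs} form the first part. After two preliminary sections, Section~\ref{sec:resonant} defines $\Xi$ and proves that it is countable, which is the main step. Section~\ref{sec:fourier} shows that the Fourier coefficients of a stationary measure vanish outside $\Xi$, and Sections~\ref{sec:general} and~\ref{sec:proofs} deduce the classification theorems. Sections~\ref{sec:dynamics} and~\ref{sec:dioph} are the second and third parts.

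\section{Notation}\label{sec:notation}

Let $B=E^\N$ and $\beta=\nu^{\otimes\N}$. Let $\sigma$ be the shift, $\EE$ the expectation for $\beta$, and $\cF_k$ the $\sigma$-algebra generated by $b_1,\dots,b_k$. For $b\in B$ we write
\[
b_k=[A_k,v_k],\quad v_k=(u_k,w_k),\quad \gamma_k=b_1\cdots b_k,\quad L_k=A_1\cdots A_k.
\]
By (H2) and the law of large numbers, almost surely $L_k^{-1}|_{\R^m}$, $A_1^{-1}\cdots A_k^{-1}|_{\R^m}$ and $L_k|_{\R^n}$ tend to $0$ exponentially. Hence
\[
\eta(b)=\lim_{k\to\infty}b_1^{-1}\cdots b_k^{-1}p\in\R^m,\qquad \eta^-(b)=\sum_{k\geq1}L_{k-1}w_k\in\R^n
\]
exist almost surely, and $\eta(b)$ does not depend on $p\in\R^m$. The law of $\eta^-$ is $\alpha^-$, and
\begin{equation}\label{eq:etaminus}
\eta^-(b)=w_1+A_1\eta^-(\sigma b).
\end{equation}

Every non-empty $E$-invariant affine subspace of $\R^m$ contains these points $\eta(b)$, so there is a smallest one. We have arranged that it is the linear subspace $U$. In particular $HU=U$, and $u_g\in U$ for $g\in E$. For $p\in U$, the symbol $gp$ always means $A_gp+u_g$. Minimality gives
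\begin{equation}\label{eq:minimal}
\operatorname{span}\{h(gp-p):h\in H,\ g\in E\}=U\quad\text{for every }p\in U,
\end{equation}
because the translate of the left side by $p$ is $E$-invariant.

We give $H$ a right Haar measure $dh$. The map
\[
S:H\times B\to H\times B,\qquad S(h,b)=(hA_1,\sigma b),
\]
preserves $dh\otimes\beta$.

\section{Basic Facts and Observations}

The linear span of $H$ in the space of matrices has a basis of elements of $H$. By (H1), $H$ therefore acts on this span by conjugation through a relatively compact group. Since $H$ is closed in the space of matrices, each compact subset of $H$ lies in an open, relatively compact, conjugation invariant subset of $H$. In particular, conjugation preserves $dh$.

The following form of the Choquet--Deny theorem is classical. We include a proof.

\begin{lem}\label{lem:CD}
If $f\in L^\infty(H)$ satisfies $f(h)=\int f(hA_g)\,d\nu(g)$ a.e., then $f$ is a.e.\ constant. Every measurable $S$-invariant function on $H\times B$ is a.e.\ constant.
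\end{lem}

\begin{proof}
For the first claim it suffices to treat $h\mapsto\int\phi(h')f(h'h)\,dh'$ with $\phi\in C_c(H)$. We may thus assume that the equation holds everywhere and that the functions $h\mapsto f(hL)$, $L\in H$, are equicontinuous. For each $h$, the sequence $f(hL_k)$ is a bounded martingale, and orthogonality of its increments gives
\[
\sum_k\EE\int|f(hL_kA_g)-f(hL_k)|^2\,d\nu(g)<\infty.
\]
Apply this to a countable dense set of $h$. For a.e.\ $b$, we find that $f(hL_k)$ converges locally uniformly to a continuous function $\Psi_b(h)$, and that $f(hL_kA_g)$ has the same limit for $\nu$-a.e.\ $g$.

Along a subsequence, conjugation by $L_k$ converges to an automorphism $\varrho$ of $H$. Since $hL_kA_g=h(L_kA_gL_k^{-1})L_k$, we get $\Psi_b(h\varrho(A_g))=\Psi_b(h)$ for $\nu$-a.e.\ $g$. So $\Psi_b$ is right invariant under $\varrho(H)=H$, and $f=\int\Psi_b\,d\beta$ is constant.

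If $\phi$ is bounded and $S$-invariant, then $f(h)=\EE\,\phi(h,\cdot)$ satisfies the equation, and $\EE(\phi(h,\cdot)\mid\cF_k)=f(hL_k)$. Martingale convergence gives the second claim.
\end{proof}

We also need a standard observation in the spirit of Furstenberg's lemma.

\begin{lem}\label{lem:bounded}
If a group acts linearly on a finite dimensional real vector space and preserves a finite measure, then it acts on the span of the support by a bounded set of operators.
\end{lem}

\begin{proof}
Restrict to that span. If $\|h_j\|\to\infty$, we may assume $h_j/\|h_j\|\to L\neq0$. Then $h_jy\to\infty$ for all $y\notin\ker L$, which is a set of positive measure. But the measure of $\{y:\|h_jy\|>R\}$ does not depend on $j$ and tends to $0$ as $R\to\infty$, a contradiction.
\end{proof}

\section{Resonant Frequencies}\label{sec:resonant}

\begin{defn}
A functional $\zeta\in U^*$ is \emph{resonant} if there is a measurable function $M$ on $H\times B$ with $|M|=1$ and
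\begin{equation}\label{eq:transfer}
M(h,b)=\ee(\zeta(hu_1))\,M(hA_1,\sigma b)\quad\text{a.e.}
\end{equation}
We call $M$ a \emph{transfer function} for $\zeta$, and write $\Xi$ for the set of resonant functionals.
\end{defn}

If $M,M'$ are transfer functions for $\zeta,\zeta'$, then $M\overline{M'}$ is one for $\zeta-\zeta'$, and $M(h_0h,b)$ is one for $\zeta\circ h_0$. So $\Xi$ is an $H$-invariant subgroup of $U^*$.

Given $\zeta$ and $M$, put $f(h)=\EE M(h,\cdot)$ and, for a product $\gamma$ of elements of $E$,
\[
\Phi(h,\gamma)=\ee(\zeta(hu_\gamma))f(hA_\gamma).
\]
Iterating \eqref{eq:transfer} shows that for a.e.\ $h$,
\begin{equation}\label{eq:mart}
\Phi(h,\gamma_k)=\EE(M(h,\cdot)\mid\cF_k).
\end{equation}

\begin{prop}\label{prop:countable}
The group $\Xi$ is countable.
\end{prop}

\begin{proof}
\textbf{Step 1: a norm.} For $\zeta\in U^*$ and $p\in U$ define
\[
\psi_{\zeta,p}(h,g)=\zeta(h(gp-p)),\qquad(h,g)\in H\times E.
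\]
These continuous functions span a finite dimensional space $W$. Choose an open, relatively compact, conjugation invariant set $\Omega\subset H$ which contains the identity and all $A_g$, $g\in E$. By finite dimensionality we can take $\Omega$ so large that no non-zero element of $W$ vanishes on $\Omega\times E$. Then
\[
\|\psi\|=\int_\Omega\int_E|\psi(h,g)|\,d\nu(g)\,dh
\]
is a norm on $W$. The supremum of $|\psi|$ over any fixed compact set is at most a constant times $\|\psi\|$.

\textbf{Step 2: growth along the walk.} Fix $\zeta\neq0$. Put $p_k=\gamma_k^{-1}0\in U$ and $\psi_k=\psi_{\zeta\circ L_k,p_k}$. We claim that there is $C\geq1$, independent of $\zeta$, $k$ and $b$, with
\begin{equation}\label{eq:growth}
\sup_{\Omega\times E}|\psi_k|\leq C\|\psi_k\|,\qquad\|\psi_{k+1}\|\leq C\|\psi_k\|,
\end{equation}
and that $\limsup_k\|\psi_k\|=\infty$ almost surely.

The first inequality follows from Step 1. For the second, write $A=A_{k+1}$. Since $p_{k+1}=b_{k+1}^{-1}p_k$, we have $p_{k+1}-p_k=-A^{-1}(b_{k+1}p_k-p_k)$. Also $gp_{k+1}-p_{k+1}=(gp_k-p_k)+(A_g-1)(p_{k+1}-p_k)$. Hence
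\[
\psi_{k+1}(h,g)=\psi_k(Ah,g)-\psi_k(AhA_gA^{-1},b_{k+1})+\psi_k(AhA^{-1},b_{k+1}).
\]
For $h\in\Omega$, the arguments on the right lie in a fixed compact set. This proves \eqref{eq:growth}.

By \eqref{eq:minimal} and compactness, for each $R$ there is $c_R>0$ such that $\|\psi_{\zeta',p}\|\geq c_R\|\zeta'\|$ for all $\zeta'\in U^*$ and $\|p\|\leq R$. The point $p_k$ has the same law as $b_1^{-1}\cdots b_k^{-1}0$, which converges almost surely. So the laws of the $p_k$ are tight, and $\liminf\|p_k\|<\infty$ almost surely by Fatou's lemma. Finally, $\|\zeta\circ L_k\|\geq\|\zeta\|/\|L_k^{-1}|_U\|\to\infty$ almost surely. The claim follows.

\textbf{Step 3: a gap.} Let $\delta=1/(2C^2)$ and $\Omega^2=\{hh':h,h'\in\Omega\}$. We show that if $\zeta\neq0$ has a transfer function $M$ and $\|\psi_{\zeta,0}\|<\delta$, then
\begin{equation}\label{eq:gap}
D:=\int_{\Omega^2}\EE|M(h,\cdot)-1|\,dh\geq2\delta.
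\end{equation}
Let $\tau$ be the first $k$ with $\|\psi_k\|\geq\delta$. By Step 2 this is an almost surely finite stopping time, $\tau\geq1$, and $|\psi_\tau|\leq C^2\delta=1/2$ on $\Omega\times E$. Since $|\ee(t)-1|\geq4|t|$ for $|t|\leq1/2$,
\begin{equation}\label{eq:lower}
\EE\int_\Omega\int_E|\ee(\psi_\tau(h,g))-1|\,d\nu(g)\,dh\geq4\delta.
\end{equation}

We now bound the same quantity from above. Optional stopping in \eqref{eq:mart} gives
\begin{equation}\label{eq:stop}
\EE\int_{\Omega^2}|\Phi(h,\gamma_j)-1|\,dh\leq D\qquad\text{for }j=\tau\text{ and }j=\tau+1.
\end{equation}
Put $J_k=L_kA_{k+1}L_k^{-1}\in\Omega$. Then $L_{k+1}=J_kL_k$. Since $u_{\gamma_k}=-L_kp_k$, we also have $u_{\gamma_{k+1}}-J_ku_{\gamma_k}=L_k(b_{k+1}p_k-p_k)$. Therefore
\[
\Phi(h,\gamma_{k+1})=\ee\big(\zeta(hL_k(b_{k+1}p_k-p_k))\big)\,\Phi(hJ_k,\gamma_k),
\]
and so
\[
\big|\ee\big(\zeta(hL_k(b_{k+1}p_k-p_k))\big)-1\big|\leq|\Phi(h,\gamma_{k+1})-1|+|\Phi(hJ_k,\gamma_k)-1|.
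\]
Take $k=\tau$ and integrate over $\Omega\times B$. Since $\Omega J_\tau\subset\Omega^2$, the right side contributes at most $2D$ by \eqref{eq:stop}. On the left, substitute $h=L_\tau h'L_\tau^{-1}$, which preserves $\Omega$ and $dh$. The integrand becomes $|\ee(\psi_\tau(h',b_{\tau+1}))-1|$. As $b_{\tau+1}$ has law $\nu$ and is independent of $\cF_\tau$, we obtain the left side of \eqref{eq:lower}. Thus $4\delta\leq2D$, which is \eqref{eq:gap}.

\textbf{Step 4: separability.} Choose a transfer function $M_\zeta$ for each $\zeta\in\Xi$. For $\zeta\neq\zeta'$, apply Step 3 to $\zeta-\zeta'$ and $M_\zeta\overline{M_{\zeta'}}$. It gives
\[
\|\psi_{\zeta,0}-\psi_{\zeta',0}\|+\|M_\zeta-M_{\zeta'}\|_{L^1(\Omega^2\times B)}\geq\delta.
\]
The space $W\times L^1(\Omega^2\times B)$ is separable, so $\Xi$ is countable.
\end{proof}

\section{Fourier Coefficients along the Fibres}\label{sec:fourier}

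For $\Lambda\in\X'$ put
\[
\Delta(\Lambda)=\{\xi\in\Lambda^*:\xi|_U\in\Xi\}.
\]
For use in Section~\ref{sec:dynamics} we allow an extra factor. Let $Y$ be a compact metric space with a continuous $H$-action, on which $g\in E$ acts through $A_g$. Fourier coefficients of measures on $\X\times Y$ are taken along the fibres over $\X'\times Y$.

\begin{prop}\label{prop:support}
Let $\mu$ be a finite $\nu$-stationary measure on $\X\times Y$. Its projection $\bar\mu$ to $\X'\times Y$ is $H$-invariant. For $\bar\mu$-a.e.\ $(\Lambda,y)$, we have $\widehat\mu(\Lambda,y,\xi)=0$ for all $\xi\in\Lambda^*\setminus\Delta(\Lambda)$.
\end{prop}

\begin{proof}
For $\phi\in C_c(\X'\times Y)$, the continuous function $h\mapsto\int\phi\,d(h_*\bar\mu)$ is constant by Lemma~\ref{lem:CD}. So $\bar\mu$ is invariant.

Let $Z$ be the space of triples $z=(\Lambda,y,\xi)$ with $\xi\in\Lambda^*$. Give it the $\sigma$-finite measure obtained from $\bar\mu$ and counting measure on $\Lambda^*$. The action $hz=(h\Lambda,hy,\xi\circ h^{-1})$ preserves this measure. For $g\in H\ltimes\R^d$, the measure $g_*\mu$ projects to $\bar\mu$ and has coefficients
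\begin{equation}\label{eq:coeff}
\widehat{g_*\mu}(z)=\ee(\xi(v_g))\,\widehat\mu(A_g^{-1}z).
\end{equation}
By stationarity and Fubini's theorem, for a.e.\ $z$ the function $f(h)=\widehat\mu(h^{-1}z)$ satisfies
\[
f(h)=\int\ee(\xi(hv_g))f(hA_g)\,d\nu(g)\quad\text{for a.e. }h.
\]
Fix such a $z$. For a.e.\ $h$, the sequence $\ee(\xi(hv_{\gamma_k}))f(hL_k)$ is a bounded martingale. Its limit $M'(h,b)$ satisfies
\[
f(h)=\EE M'(h,\cdot),\qquad M'(h,b)=\ee(\xi(hv_1))M'(hA_1,\sigma b).
\]
By Lemma~\ref{lem:CD}, $|M'|$ is constant. If the constant is non-zero, \eqref{eq:etaminus} shows that $\ee(-\xi(h\eta^-(b)))M'(h,b)/|M'|$ is a transfer function for $\xi|_U$.

Hence for a.e.\ $z$ in the invariant Borel set $\{\xi|_U\notin\Xi\}$, we have $\widehat\mu(h^{-1}z)=0$ for a.e.\ $h$. By Fubini's theorem and invariance of the measure, $\widehat\mu=0$ a.e.\ on this set.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

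Put $V=\widehat\Xi\times\R^n$. Its action on $\cP_\Xi$ is well defined. Indeed, the character $\xi\mapsto\chi(\xi|_U)\ee(\xi(w))$ of $\Delta(\Lambda)$ extends to $\Lambda^*$, so multiplying by it amounts to translating $\lambda_\Lambda$. The translated measure depends measurably on all parameters, because its Fourier coefficients do.

The group $H$ acts on $\widehat\Xi$ by $(h\chi)(\zeta)=\chi(\zeta\circ h)$, and hence on $V$. Define $\iota:U\oplus\R^n\to V$ by $\iota(u,w)=(\zeta\mapsto\ee(\zeta(u)),w)$. For $\lambda\in\cP_\Xi$, $s\in V$, $h\in H$ and $g\in E$, formula \eqref{eq:coeff} gives
\begin{equation}\label{eq:rules}
h_*(s\cdot\lambda)=(hs)\cdot h_*\lambda,\qquad g_*\lambda=\iota(v_g)\cdot(A_g)_*\lambda.
\end{equation}

\begin{lem}\label{lem:boundary}
There are a Borel map $c:H\to\widehat\Xi$ with $c(hh')=c(h)+hc(h')$, and a measurable map $s=(s^+,\eta^-):B\to V$, such that almost surely
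\begin{equation}\label{eq:boundary}
s(b)+c(A_1)=\iota(v_1)+A_1s(\sigma b).
\end{equation}
\end{lem}

\begin{proof}
The pairs $(\zeta,M)$, with $M$ a transfer function for $\zeta$ taken modulo null sets, form an abelian group which maps onto $\Xi$. By Lemma~\ref{lem:CD} the kernel is the circle of constants. The circle is divisible, so there is a homomorphic section $\zeta\mapsto M_\zeta$. As $\Xi$ is countable, $\zeta\mapsto M_\zeta(h,b)$ is a character for a.e.\ $(h,b)$. This defines a measurable map $\mathbf M:H\times B\to\widehat\Xi$ with
\begin{equation}\label{eq:boldM}
\mathbf M(h,b)=\iota(hu_1)+\mathbf M(hA_1,\sigma b)\quad\text{a.e.}
\end{equation}

For each $h_0\in H$, the map $h_0\mathbf M(h,b)-\mathbf M(h_0h,b)$ is $S$-invariant. It is therefore a.e.\ equal to a constant $c(h_0)$. The cocycle identity follows from this definition, and $c$ is Borel by Fubini's theorem. The map $h^{-1}(\mathbf M(h,b)+c(h))$ is a.e.\ unchanged when $h$ is replaced by $h_0h$, so it equals a function $s^+(b)$ of $b$ alone. Substituting $\mathbf M(h,b)=hs^+(b)-c(h)$ in \eqref{eq:boldM} gives the $\widehat\Xi$-component of \eqref{eq:boundary}. The $\R^n$-component is \eqref{eq:etaminus}.
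\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $\vartheta=s_*\beta$. The formula $h\star\lambda=c(h)\cdot h_*\lambda$ defines an action of $H$ on $\cP_\Xi$. By \eqref{eq:rules} and \eqref{eq:boundary}, for a.e.\ $b$ and all $\lambda\in\cP_\Xi$,
\begin{equation}\label{eq:conj}
(b_1)_*\big(s(\sigma b)\cdot\lambda\big)=s(b)\cdot(A_1\star\lambda).
\end{equation}

Suppose that $\lambda$ is $\star$-invariant, and let $\mu=\vartheta*\lambda=\int s(b)\cdot\lambda\,d\beta(b)$. Integrating \eqref{eq:conj} shows that $\mu$ is stationary. Iterating it gives $(\gamma_k)_*\mu=\EE(s\cdot\lambda\mid\cF_k)$, which converges weakly to $s(b)\cdot\lambda$ almost surely. So $\mu$ determines $\lambda$.

Conversely, let $\mu$ be stationary. By Proposition~\ref{prop:support}, $\mu\in\cP_\Xi$. By \eqref{eq:coeff}, for a.e.\ $(\Lambda,\xi)$ the coefficients of $(\gamma_k)_*\mu$ at $(\Lambda,\xi)$ form a bounded martingale. So for a.e.\ $b$, the fibre measures of $(\gamma_k)_*\mu$ converge over $\pi_*\mu$-a.e.\ $\Lambda$. The limits define measures $\mu_b\in\cP_\Xi$ with
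\[
\mu=\int\mu_b\,d\beta(b),\qquad\mu_b=(b_1)_*\mu_{\sigma b}.
\]
Put $\lambda_b=(-s(b))\cdot\mu_b$. By \eqref{eq:conj}, $\lambda_b=A_1\star\lambda_{\sigma b}$. Thus $(h,b)\mapsto h\star\lambda_b$ is $S$-invariant, and by Lemma~\ref{lem:CD} it is a.e.\ equal to a single measure $\lambda$. For any $h_0\in H$ and a.e.\ $(h,b)$, we get $h_0\star\lambda=(h_0h)\star\lambda_b=\lambda$. Hence $\lambda$ is $\star$-invariant, $\lambda_b=\lambda$ almost surely, and $\mu=\vartheta*\lambda$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:plane}}\label{sec:proofs}

Let $\Delta_0(\Lambda)$ be the kernel, and $R(\Lambda)\subset\Xi$ the image, of the restriction map $\Delta(\Lambda)\to U^*$. Each of the families $\Delta$, $\Delta_0$ and $R$ is $H$-equivariant.

\begin{lem}\label{lem:ranks}
Let $\bar\mu$ be a finite $H$-invariant measure on $\X'$. The following hold for $\bar\mu$-a.e.\ $\Lambda$.
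\begin{enumerate}
\item[(a)] The group $R(\Lambda)$ has a finite $H$-orbit. If $\nu$ is not arithmetic, then $R(\Lambda)=0$.
\item[(b)] If $U=\R^m$, then $\Delta_0(\Lambda)=0$.
\item[(c)] If $U\neq0$ and $\nu$ is unbalanced, then $\Delta_0(\Lambda)=0$, and $\Delta(\Lambda)$ has rank $0$ or $d$.
\item[(d)] If $U\neq0$ and $\bar\mu=\mu_{\X'}$, then $\Delta(\Lambda)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The countable group $\Xi$ has countably many finitely generated subgroups. So almost every value of $R$ is taken on a set of positive measure. The $H$-translates of such a value are taken on sets of the same measure, so there are finitely many of them. Their sum is finitely generated and $H$-invariant, and hence is zero unless $\nu$ is arithmetic.

(b), (c) Consider the invariant set on which $\Delta(\Lambda)$ has a given rank $j>0$. The exterior product $\omega_\Lambda$ of a basis is defined up to sign, and $\int(\delta_{\omega_\Lambda}+\delta_{-\omega_\Lambda})\,d\bar\mu$ is an invariant measure on $\bigwedge^j(\R^d)^*$. By Lemma~\ref{lem:bounded}, a.e.\ $\omega_\Lambda$ has a bounded orbit. The same applies to $\Delta_0$.

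Up to the sign of the determinant, $\bigwedge^j(\R^d)^*\cong\bigwedge^{d-j}\R^d$. So if $\nu$ is unbalanced, both ranks lie in $\{0,d\}$. Since $\Delta_0(\Lambda)$ cannot have rank $d$ when $U\neq0$, this proves (c). If $U=\R^m$, then $\Delta_0(\Lambda)\subset(\R^n)^*$. By (H2) some element of $H$ strictly contracts $\R^n$, so no non-zero vector of $\bigwedge^j(\R^n)^*$ has a bounded orbit. This proves (b).

(d) The set $\{\xi\in(\R^d)^*:\xi|_U\in\Xi\}$ is a countable union of proper affine subspaces. By Siegel's mean value formula, $\Lambda^*$ almost surely has no non-zero point in it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition~\ref{prop:support}, $\bar\mu=\pi_*\mu$ is invariant, and $\mu$ is a Haar lift provided that $\Delta(\Lambda)=0$ a.e. In cases (i) and (ii), this follows from Lemma~\ref{lem:ranks}.

Suppose that it fails in case (iii). By ergodicity and Lemma~\ref{lem:ranks}(c), for a.e.\ $\Lambda$ the group $\Delta(\Lambda)$ has finite index in $\Lambda^*$, and restriction to $U$ maps $\Lambda^*$ isomorphically onto a subgroup $P(\Lambda)$ of the countable group $\Q\Xi$. As in Lemma~\ref{lem:ranks}(a), and by ergodicity, $P(\Lambda)$ lies a.e.\ in one finite orbit $\{P_1,\dots,P_l\}$. The inverse $\phi_\Lambda:P(\Lambda)\to\Lambda^*$ of the restriction map belongs to the finite dimensional space
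\[
\bigoplus_{i=1}^l\operatorname{Hom}(P_i,(\R^d)^*),
\]
on which $H$ acts linearly by $(h\phi)(\zeta)=\phi(\zeta\circ h)\circ h^{-1}$. The map $\Lambda\mapsto\phi_\Lambda$ is Borel, injective and equivariant. By Lemma~\ref{lem:bounded}, the action on $(\X',\bar\mu)$ is thus isomorphic to an action which factors through a compact group. It has discrete spectrum by the Peter--Weyl theorem, contrary to (iii).

Finally, let $\nu$ be non-arithmetic. By Lemma~\ref{lem:ranks}(a), a probability measure with invariant projection lies in $\cP_\Xi$ exactly when its coefficients vanish for $\xi|_U\neq0$, that is, when it is $U$-invariant. The group $\widehat\Xi$ acts trivially on such measures. The last assertion is now Theorem~\ref{thm:general}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:AG}]
Suppose that $H$ preserves a finitely generated group $0\neq R\subset U^*$. Each $h=a_tk\in H$ acts on $R$ by an invertible integer matrix, whose characteristic polynomial annihilates $h$ on the real span of $R$. The eigenvalues on this span are therefore algebraic units, and so is their common modulus $e^{t/m}$. The values of $t$ which occur form a subgroup of $\R$, which is closed because $K$ is compact. It is countable, hence cyclic. This contradicts the hypothesis, so $\nu$ is not arithmetic.

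The flow acts on $\bigwedge^i\R^m\otimes\bigwedge^j\R^n$ by the scalar $e^{t(i/m-j/n)}$. Hence $\nu$ is unbalanced when $\gcd(m,n)=1$. Since $\alpha^-=\delta_0$, both claims follow from Theorem~\ref{thm:main}.
\end{proof}

We shall use the following classical result. A Pisot number is a real algebraic integer greater than $1$ whose other conjugates have modulus less than $1$.

\begin{thm}[Pisot, Vijayaraghavan; see {\cite[Ch.~VIII]{Cassels}}]\label{thm:PV}
Let $\theta>1$ be algebraic and let $y\neq0$ be real. If $y\theta^j\to0$ in $\R/\Z$ as $j\to\infty$, then $\theta$ is a Pisot number and $y\in\Q(\theta)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Let $\theta_g=\pm\rho_g^{-1}$ be the multiplier of $g$ on $U=\R$. The products $gg'$ and $g'g$ have the same linear part, and their translation parts differ by $(y_{g,g'},0)$, where
\[
y_{g,g'}=(1-\theta_g)(1-\theta_{g'})(p_g-p_{g'}).
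\]
Since $U\neq0$, some $y_{g,g'}$ is non-zero.

(a)$\Rightarrow$(b). A stationary Haar lift has $H$-invariant projection, so it is $E$-invariant.

(b)$\Rightarrow$(c). The walk is unbalanced. By Proposition~\ref{prop:support} and Lemma~\ref{lem:ranks}, $\Xi\subset\R$ contains a group $R\cong\Z^2$ with a finite $H$-orbit. The moduli of the multipliers of $H$ on $U$ form a closed subgroup of $\R_{>0}$, which is countable because it preserves $\Xi$. So it equals $\theta^\Z$ for some $\theta>1$, and it is generated by the $|\theta_g|$. Some power $\theta^l$ with $l\geq1$ preserves $R$. Hence $\theta^l$ is a unit generating a real quadratic field $F$.

Take $0\neq\zeta\in\Xi$ with a transfer function. Fix $h$ satisfying \eqref{eq:mart}, and let $\ell=\zeta\circ h\in\R\setminus\{0\}$. The martingale $\Phi(h,\gamma_k)$ has a limit of modulus one, and $\sum_k\EE|\Phi(h,\gamma_{k+2})-\Phi(h,\gamma_k)|^2<\infty$. As $E$ is finite, $\Phi(h,\gamma_kgg')$ and $\Phi(h,\gamma_kg'g)$ almost surely tend to that same limit. Taking their ratio gives
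\[
\ell y_{g,g'}\theta^{n_k}\to0\ \text{ in }\R/\Z\quad\text{almost surely},
\]
where $L_k|_U=\pm\theta^{n_k}$.

The steps of the random walk $(n_k)$ are positive integers with greatest common divisor $1$. By the renewal theorem, the probability that it visits $j$ tends to a positive limit as $j\to\infty$. So any infinite set of positive integers is visited infinitely often with positive probability. It follows that $\ell y_{g,g'}\theta^j\to0$ in $\R/\Z$. By Theorem~\ref{thm:PV}, $\theta$ is a Pisot number and all $\ell y_{g,g'}$ lie in $\Q(\theta)$. No other conjugate of $\theta$ has $l$-th power $\theta^l$, so $\Q(\theta)=F$. This gives (c).

(c)$\Rightarrow$(a). After conjugating by a translation and a diagonal matrix, we may assume that all $p_g$, and hence all $u_g$, lie in $\mathcal O_F$. Let $z\mapsto z'$ be the Galois conjugation. Choose $\kappa>0$ so that the lattices $\Lambda_\pm=\{(z,\pm\kappa z'):z\in\mathcal O_F\}$ are unimodular. Each $A_g$ permutes them, and $(u_g,0)\equiv(0,\mp\kappa u_g')$ modulo $\Lambda_\pm$. Since $A_g$ contracts the second coordinate, for large $C$ every $g\in E$ maps the compact set
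\[
\{\Lambda_\pm+(0,w):|w|\leq C\}\subset\X
\]
into itself. This set carries a stationary probability measure $\mu$, which is plainly not a Haar lift.

If $\mu$ were $E$-invariant, it would be invariant under all the translations $(\theta_g^{-k}y_{g,g'},0)$, and hence under $U$. Its Fourier coefficients would vanish outside $\Delta_0(\Lambda)$, and Lemma~\ref{lem:ranks}(b) would make it a Haar lift. So $\mu$ is not invariant.
\end{proof}

\section{Application to Homogeneous Dynamics}\label{sec:dynamics}

Let $\nu$ be adapted. We may assume that the $k_g$ generate a dense subgroup of $K$. The group $H$ acts on $K$ by left translation, through $a_tk\mapsto k$. The map $\eta$ is now continuous on $B$, and $\eta_*\beta$ is the Bernoulli measure. Given $x\in\X$ and $b\in B$, put
\[
\kappa_j=k_{b_j}\cdots k_{b_1},\qquad\tau_j=t_{b_1}+\dots+t_{b_j},\qquad z_j=(b_j\cdots b_1x,\kappa_j)\in\X\times K.
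\]
The next lemma is a variant of Breiman's law of large numbers; compare \cite[Thm.~2.2]{SW}.

\begin{lem}\label{lem:breiman}
For a.e.\ $b$, every vague limit point of $\frac1N\sum_{j<N}\delta_{(z_j,\sigma^jb)}$ has the form $\mu\otimes\beta$, where $\mu$ is a stationary measure on $\X\times K$ of mass at most one.
\end{lem}

\begin{proof}
Let $\phi\in C_c(\X\times K)$, and let $\psi\in C(B)$ depend on the first $l$ coordinates. Along each residue class of $j$ modulo $l$, the variables $\phi(z_j)(\psi(\sigma^jb)-\EE\psi)$ are bounded martingale differences. Their averages therefore tend to $0$ almost surely. Using countable dense families of $\phi$ and $\psi$, we see that every limit point has the form $\mu\otimes\beta$. A limit point is also invariant under the proper continuous map $(z,b)\mapsto(b_1z,\sigma b)$, so $\mu$ is stationary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
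A translation of $\alpha$ can be absorbed in $x$. Replacing each $u_g$ by $-u_g$ changes $\eta$ to $-\eta$ and leaves $H$ and $U$ unchanged. So it suffices to treat the point $x-\eta(b)$ for a.e.\ $b$. We show that every vague limit
\[
\omega=\lim_{i\to\infty}\frac1{T_i}\int_0^{T_i}\delta_{a_t(x-\eta(b))}\,dt,\qquad T_i\to\infty,
\]
is $\R^d$-invariant. This is enough, since $f-\bar f\circ\pi\in C_c(\X)$ has integral zero for every such measure.

Fix $b$ as in Lemma~\ref{lem:breiman}, and such that $\tau_N/N\to\bar t:=\int t_g\,d\nu$. Since $b_j\cdots b_1\eta(b)=\eta(\sigma^jb)$,
\[
a_{\tau_j}(x-\eta(b))=\kappa_j^{-1}\big(b_j\cdots b_1x-\eta(\sigma^jb)\big).
\]
Choose $N_i$ with $\tau_{N_i}\leq T_i<\tau_{N_i+1}$. Pass to a subsequence along which the averages in Lemma~\ref{lem:breiman} converge to $\mu\otimes\beta$. Cutting $[0,\tau_{N_i}]$ at the times $\tau_j$, we get for $f\in C_c(\X)$
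\begin{equation}\label{eq:omega}
\int f\,d\omega=\frac1{\bar t}\int_B\int_{\X\times K}\int_0^{t_{b_1'}}f\big(a_t\kappa^{-1}(y-\eta(b'))\big)\,dt\,d\mu(y,\kappa)\,d\beta(b').
\end{equation}
Here we used that the innermost integral is a continuous, compactly supported function of $(y,\kappa,b')$.

Let $\bar\mu$ be the projection of $\mu$ to $\X'$, which is $H$-invariant. Suppose that $\Delta(\Lambda)=0$ for $\bar\mu$-a.e.\ $\Lambda$. Proposition~\ref{prop:support} with $Y=K$ then shows that the fibre measures of $\mu$ over $\X'\times K$ are Haar, and $\omega$ is $\R^d$-invariant by \eqref{eq:omega}. Under condition (ii), the vanishing of $\Delta(\Lambda)$ follows from Lemma~\ref{lem:ranks}.

Suppose instead that the orbit of $\pi(x)$ equidistributes, so that $\pi_*\omega=\mu_{\X'}$. Projecting \eqref{eq:omega} to $\X'$ and averaging over $K$ gives
\[
\mu_{\X'}=\frac1{\bar t}\int_E\int_0^{t_g}\int_K(a_tk)_*\bar\mu\,dk\,dt\,d\nu(g).
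\]
The normalizer of $H$ is closed and contains $H$ and the flow, so it contains $K$. Each $(a_tk)_*\bar\mu$ is therefore an $H$-invariant probability measure. As $H$ is unbounded, $\mu_{\X'}$ is $H$-ergodic by Moore's theorem. It is thus an extreme invariant measure, and $\bar\mu=\mu_{\X'}$. Lemma~\ref{lem:ranks}(d) completes the proof.
\end{proof}

\section{Diophantine Approximation}\label{sec:dioph}

\begin{proof}[Proof of Theorem \ref{thm:dioph}]
Put $y=\Lambda_\Theta+(v,0)$. By Theorem~\ref{thm:generic}, for $\alpha$-a.e.\ $v$, every vague limit point $\omega$ of $\frac1T\int_0^T\delta_{a_ty}\,dt$ is $\R^d$-invariant. Fix such a $v$.

(a) Since $\pi$ is proper and $\Theta$ is not singular on average, some $\omega$ is non-zero. Let $\e>0$. The affine lattices which meet
\[
\{(u,w):|u|_r<\e,\ 1/2<|w|_{r'}<1\}
\]
form an open set which has positive Haar measure in every fibre. This set has positive $\omega$-measure, so it contains $a_ty$ for arbitrarily large $t$. Each such $t$ gives $(p,q)\in\Z^d$ with $e^t/2<|q|_{r'}<e^t$ and $|\Theta q+p+v|_r<\e e^{-t}$. This proves (a).

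(b) The forward orbit of $y$ now stays in a compact set, so every $\omega$ is a probability measure on that set. The bounded region
\[
D=\{(u,w):|u|_r|w|_{r'}<\e,\ 1\leq|w|_{r'}<e\}
\]
has volume $2^d\e$ and null boundary. The function $\phi(y')=\#(y'\cap D)$ is bounded on compact subsets of $\X$. It is continuous at every $y'$ disjoint from $\partial D$, and hence $\omega$-almost everywhere. Its average over each fibre is the volume of $D$. Therefore
\[
\frac1T\int_0^T\phi(a_ty)\,dt\to2^d\e.
\]
Let $N(Q)$ be the number in the statement. A point $(u,q)\in y$ with $q\neq0$ and $|u|_r|q|_{r'}<\e$ is counted by $\phi(a_ty)$ exactly when $\log|q|_{r'}-1<t\leq\log|q|_{r'}$. So for $T\geq1$,
\[
N(e^T)-N(e)\leq\int_0^T\phi(a_ty)\,dt\leq N(e^{T+1}),
\]
and (b) follows.
\end{proof}

\end{document}
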